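\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newtheorem*{theorem*}{Theorem}
\newtheorem*{model*}{Model}
\newtheorem*{poincare*}{Poincar\'e's inequality}
\newtheorem*{gsr*}{Ground state representation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\Vper}{V_{\mathrm{per}}}
\newcommand{\Hper}{H_{\mathrm{per}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\spr}[2]{\langle#1,#2\rangle}
\newcommand{\good}{\mathrm{good}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\dx}{\,\mathrm dx}

\begin{document}

\title[Lifshitz tails without boundary conditions]
  {Lifshitz tails for the random breather model without boundary conditions}
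\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the Lifshitz tail bound of Schumacher and Veseli\'c
  for random breather potentials, with an arbitrary bounded periodic background.
  The argument takes place on the whole space.
  By Poincar\'e's inequality, a state of low energy is controlled by its averages
  over the rare cubes which carry little potential.
  Translation invariance turns this into a bound on the integrated density of states.
  Neither finite volume operators nor the inequalities of Temple, Thirring or Weyl
  are needed.\\[1em]
  Nous donnons une preuve courte de l'estimation de Lifchitz de Schumacher et Veseli\'c
  pour le mod\`ele de breather, avec un fond p\'eriodique born\'e quelconque.
  L'argument se d\'eroule dans l'espace entier et repose sur l'in\'egalit\'e
  de Poincar\'e et l'invariance par translation.
\end{abstract}
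\maketitle

\section{Model and result}

This note contains an elementary proof that the integrated density of states (IDS)
of the random breather model is exponentially small near the bottom of the spectrum.
The single site potential of this model is the indicator function of a randomly
dilated measurable set. It need not be monotone or differentiable in the random parameter.
The result is due to Schumacher and Veseli\'c \cite{SV17}.
They write out the proof for vanishing background potential there,
and treat the periodic case in \cite{SV21}.
We cover both cases at once, and compare the proofs after stating the theorem.

\begin{model*}
  Put $\cD:=[-1/2,1/2]^d$ and fix a measurable set $A\subset\cD$ of Lebesgue measure
  $0<\abs A\le1/2$.
  Let $\lambda_j$, $j\in\bZ^d$, be independent, identically distributed random variables
  with values in $[0,1]$, such that $\Prob(\lambda_0>0)>0$ and
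  $\Prob(\lambda_0\le t)>0$ for every $t>0$.
  Given a real, $\bZ^d$-periodic $\Vper\in L^\infty(\bR^d)$, consider on the domain
  $W^{2,2}(\bR^d)$ the operators
  \begin{equation*}
    \Hper:=-\Delta+\Vper,\qquad H_\omega:=\Hper+W_\omega,
  \end{equation*}
  where
  \begin{equation*}
    W_\omega(x):=\sum_{j\in\bZ^d}\chi_{\lambda_j(\omega)A}(x-j).
  \end{equation*}
\end{model*}

Write $E_0:=\inf\sigma(\Hper)$. The IDS is the function
\begin{equation*}
  N(E):=\E\bigl[\Tr\bigl(\chi_\cD\,\chi_{(-\infty,E]}(H_\omega)\,\chi_\cD\bigr)\bigr].
\end{equation*}

\begin{theorem*}
  There are constants $C_1,C_2\in(0,\infty)$ and $E'>E_0$ for which
  \begin{equation}\label{eq:lifshitz}
    N(E)\le C_1(E-E_0)^{d/2}\exp\bigl(-C_2(E-E_0)^{-d/2}\bigr)
  \end{equation}
  whenever $E_0<E\le E'$.
\end{theorem*}

\begin{remark}
  The constants are explicit, see \eqref{eq:constants}.
  The proof uses neither $\abs A\le1/2$ nor the condition $\Prob(\lambda_0\le t)>0$.
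  The role of the latter is to make $E_0$ the almost sure minimum of $\sigma(H_\omega)$.
\end{remark}

\begin{remark}
  We compare the argument with the earlier ones.
  Lifshitz tails for breather potentials with Lipschitz dependence on the random
  parameter were obtained in \cite{KV10} from Temple's inequality.
  Indicator functions were treated in \cite{Ves07} for $d=1$, and in
  \cite{SV17,SV21} for all~$d$, by means of Thirring's inequality, an idea from \cite{KM83}.
  The scheme of \cite{SV17,SV21} is the following.
  \begin{enumerate}
  \item Bound $N$, at its points of continuity, by the eigenvalue counting function of a box.
    For $\Vper\ne0$ this calls for the Robin boundary conditions of Mezincescu \cite{Mez87}.
  \item Reduce to the lowest eigenvalue by Weyl's bound.
  \item Estimate the spectral gap of the periodic operator on the box.
  \item Shift the potential to make it invertible, and apply Thirring's inequality.
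  \item Conclude with a concentration inequality.
  \end{enumerate}
  Known substitutes for~(4), such as analytic perturbation theory \cite{Sto99}
  or a form version of Temple's inequality \cite{ACNT26}, also work with operators on boxes.

  Of~(3) we keep only the two classical facts from which it is derived,
  Poincar\'e's inequality and the ground state representation.
  The triangle inequality then takes the place of~(4).
  A single exchange of summations in the definition of~$N$ replaces both (1) and~(2).
  Step~(5) remains, as one line of Markov's inequality.
\end{remark}

\begin{remark}
  The ingredients have precedents.
  Periodic backgrounds were handled by the ground state representation in
  \cite{KS87,Mez87}.
  Combining Poincar\'e's inequality with the size of a potential on cubes
  is the idea of the Fefferman--Phong uncertainty principle \cite{Fef83};
  see \cite{BST26} for recent lower bounds on Schr\"odinger operators in this spirit.
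  Closest to our Step~2 is the upper bound in the landscape law of David, Filoche and
  Mayboroda \cite{DFM21}.
  They count eigenvalues on a torus by imposing mean zero on each exceptional cube,
  select these cubes with the landscape function,
  and deduce Lifshitz tails for alloy type potentials.
  We select the cubes by the volume of the obstacles alone.
  The exchange of summations in Step~3 is the cyclicity of the trace per unit volume,
  known in probability as the mass transport principle \cite{BLPS99}.
  Our contribution is the combination of these ideas into a direct proof
  of~\eqref{eq:lifshitz}.
\end{remark}

\section{Proof}

We use two textbook facts, neither of which involves the random potential.
The first follows by expansion in a cosine series.

\begin{poincare*}
  If $\Lambda\subset\bR^d$ is a cube of side length $L$ and $g\in W^{1,2}(\bR^d)$, then
  \begin{equation*}
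    \int_\Lambda\Bigl|g-L^{-d}\int_\Lambda g\Bigr|^2\dx
    \le\frac{L^2}{\pi^2}\int_\Lambda\abs{\nabla g}^2\dx.
  \end{equation*}
\end{poincare*}

\begin{gsr*}
  There are $m>0$ and a $\bZ^d$-periodic function $\Psi\in C^1(\bR^d)$ with
  $m\le\Psi\le1$ such that, for all $g\in W^{1,2}(\bR^d)$,
  \begin{equation}\label{eq:gsr}
    \int\bigl(\abs{\nabla(\Psi g)}^2+(\Vper-E_0)\abs{\Psi g}^2\bigr)\dx
    =\int\Psi^2\abs{\nabla g}^2\dx.
  \end{equation}
\end{gsr*}

For $\Vper=0$ take $\Psi=1$. We recall the reason in general.
Let $\mu$ be the lowest eigenvalue of $-\Delta+\Vper$ on the torus $\bR^d/\bZ^d$,
and $\Psi\ge0$ a corresponding eigenfunction.
As $\Vper$ is bounded, $\Psi$ is $C^1$ and strictly positive, by elliptic regularity
and Harnack's inequality \cite[Theorems B.3.5 and C.1.3]{Sim82}.
Normalize it by $\max\Psi=1$.
Since
\begin{equation*}
  \abs{\nabla(\Psi g)}^2=\Psi^2\abs{\nabla g}^2+\nabla\Psi\cdot\nabla(\Psi\abs g^2),
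\end{equation*}
an integration by parts gives \eqref{eq:gsr} with $\mu$ in place of $E_0$.
Multiplication by $\Psi$ is a bijection of $W^{1,2}(\bR^d)$, so $E_0\ge\mu$.
The test functions $\Psi\,g(\cdot/R)$ with $R\to\infty$ show $E_0\le\mu$.

\begin{proof}[Proof of the Theorem]
  Since $\lambda_jA\subset\cD$, the potential $W:=W_\omega$ takes only the values
  $0$ and $1$ almost everywhere, and its integral over $j+\cD$ is $\abs{\lambda_jA}$.
  These volumes are i.\,i.\,d., lie in $[0,1]$, and are positive with positive probability.
  Hence
  \begin{equation*}
    \delta:=-\tfrac12\log\E\bigl[e^{-\abs{\lambda_0A}}\bigr]\in(0,\tfrac12].
  \end{equation*}
  Put $E':=E_0+m^2\delta/16$, fix $E\in(E_0,E']$, and let
  \begin{equation*}
    P:=\chi_{(-\infty,E]}(H_\omega),\qquad
    \eta:=\frac{\sqrt{E-E_0}}m,\qquad
    L:=\Bigl\lfloor\frac{\sqrt\delta}{4\eta}\Bigr\rfloor\ge1.
  \end{equation*}
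  Tile $\bR^d$ by the cubes $\Lambda_k:=k+[-\frac12,L-\frac12)^d$, $k\in L\bZ^d$.
  Call $\Lambda_k$ \emph{bad} if $\int_{\Lambda_k}W\dx<\delta L^d$, and \emph{good} otherwise.
  Let $b_k$ be $1$ if $\Lambda_k$ is bad and $0$ if it is good.

  \medskip\noindent
  \emph{Step 1: Bad cubes are rare.}
  The cube $\Lambda_0$ consists of $L^d$ unit cells.
  By Markov's inequality and independence,
  \begin{equation}\label{eq:rare}
    \E[b_0]
    \le e^{\delta L^d}\,\E\bigl[e^{-\abs{\lambda_0A}}\bigr]^{L^d}
    =e^{-\delta L^d}.
  \end{equation}

  \medskip\noindent
  \emph{Step 2: Averages over bad cubes control states of low energy.}
  Let $f$ be in the range of $P$, so that $f\in W^{2,2}(\bR^d)$, and put $g:=f/\Psi$.
  From \eqref{eq:gsr}, $W^2=W$ and $m\le\Psi\le1$ we get
  \begin{equation*}
    m^2\bigl(\norm{\nabla g}^2+\norm{Wg}^2\bigr)
    \le\spr f{(H_\omega-E_0)f}
    \le(E-E_0)\norm g^2.
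  \end{equation*}
  Thus $\norm{\nabla g}$ and $\norm{Wg}$ are both at most $\eta\norm g$.

  Write $g=g_\good+g_\bad+r$.
  Here $g_\good$ equals, on each good cube, the mean of $g$ over that cube
  and vanishes elsewhere, and $g_\bad$ is defined likewise with the bad cubes.
  Poincar\'e's inequality, summed over all cubes, gives $\norm r\le\frac L2\eta\norm g$.
  On a good cube, $g_\good=g-r$ is constant and $W=1$ on a fraction at least $\delta$
  of the volume. Therefore
  \begin{equation*}
    \sqrt\delta\,\norm{g_\good}
    \le\norm{W(g-r)}
    \le\norm{Wg}+\norm r
    \le\bigl(1+\tfrac L2\bigr)\eta\norm g.
  \end{equation*}
  Adding the two bounds, and using $\delta\le1\le L$ and the choice of~$L$, we find
  \begin{equation*}
    \norm{g-g_\bad}\le\frac{2L\eta}{\sqrt\delta}\norm g\le\frac12\norm g.
  \end{equation*}
  So $\norm f\le\norm g\le2\norm{g_\bad}$.
  In terms of the non-random functions $\varphi_k:=L^{-d/2}\chi_{\Lambda_k}/\Psi$,
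  this says
  \begin{equation}\label{eq:sampling}
    \norm f^2\le4\sum_{k\in L\bZ^d}b_k\,\abs{\spr{\varphi_k}f}^2
    \qquad\text{for all $f$ in the range of $P$.}
  \end{equation}

  \medskip\noindent
  \emph{Step 3: Taking the trace.}
  Let $(e_n)$ be an orthonormal basis of $L^2(\Lambda_0)\subset L^2(\bR^d)$.
  We apply \eqref{eq:sampling} to $f=Pe_n$ and sum over~$n$.
  By Parseval's identity,
  \begin{equation*}
    \Tr(\chi_{\Lambda_0}P\chi_{\Lambda_0})
    =\sum_n\norm{Pe_n}^2
    \le4\sum_kb_k\norm{\chi_{\Lambda_0}P\varphi_k}^2.
  \end{equation*}
  Now take expectations. All terms are non-negative, so sums and expectations commute.
  The law of $W$ and the functions $\Vper$ and $\Psi$ are invariant under translations
  by $\bZ^d$.
  Hence each of the $L^d$ cells of $\Lambda_0$ contributes $N(E)$ to the left hand side,
  and on the right we may translate the $k$-th term by $-k$:
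  \begin{equation*}
    L^dN(E)
    \le4\sum_k\E\bigl[b_0\norm{\chi_{\Lambda_{-k}}P\varphi_0}^2\bigr]
    =4\,\E\bigl[b_0\norm{P\varphi_0}^2\bigr]
    \le\frac4{m^2}\,e^{-\delta L^d}.
  \end{equation*}
  The last inequality uses $\norm{P\varphi_0}\le\norm{\varphi_0}\le1/m$ and \eqref{eq:rare}.

  Finally, $\lfloor x\rfloor\ge x/2$ for $x\ge1$, so $L\ge c\,(E-E_0)^{-1/2}$ with
  $c:=m\sqrt\delta/8$.
  This proves \eqref{eq:lifshitz} with
  \begin{equation}\label{eq:constants}
    C_1=4m^{-2}c^{-d},\qquad C_2=\delta c^d,\qquad E'=E_0+4c^2.\qedhere
  \end{equation}
\end{proof}

\begin{thebibliography}{ACNT26}

\bibitem[ACNT26]{ACNT26}
M.~Al~Hajjar, M.~Capoferri, H.~Najar, and M.~T\"aufer,
\emph{Anderson localization in quantum waveguides via random Robin boundary conditions},
arXiv:2612.08906 (2026).

\bibitem[BLPS99]{BLPS99}
I.~Benjamini, R.~Lyons, Y.~Peres, and O.~Schramm,
\emph{Group-invariant percolation on graphs},
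Geom. Funct. Anal. \textbf{9} (1999), 29--66.

\bibitem[BST26]{BST26}
A.~B\"ottcher, P.~Stollmann, and M.~Tautenhahn,
\emph{Uncertainty principles and lower bounds for Schr\"odinger operators},
arXiv:2606.15424 (2026).

\bibitem[DFM21]{DFM21}
G.~David, M.~Filoche, and S.~Mayboroda,
\emph{The landscape law for the integrated density of states},
Adv. Math. \textbf{390} (2021), 107946; arXiv:1909.10558.

\bibitem[Fef83]{Fef83}
C.~Fefferman,
\emph{The uncertainty principle},
Bull. Amer. Math. Soc. (N.S.) \textbf{9} (1983), 129--206.

\bibitem[KM83]{KM83}
W.~Kirsch and F.~Martinelli,
\emph{Large deviations and Lifshitz singularity of the integrated density of states
of random Hamiltonians},
Comm. Math. Phys. \textbf{89} (1983), 27--40.

\bibitem[KS87]{KS87}
W.~Kirsch and B.~Simon,
\emph{Comparison theorems for the gap of Schr\"odinger operators},
J. Funct. Anal. \textbf{75} (1987), 396--410.

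\bibitem[KV10]{KV10}
W.~Kirsch and I.~Veseli\'c,
\emph{Lifshitz tails for a class of Schr\"odinger operators with random
breather-type potential},
Lett. Math. Phys. \textbf{94} (2010), 27--39.

\bibitem[Mez87]{Mez87}
G.~A. Mezincescu,
\emph{Lifschitz singularities for periodic operators plus random potentials},
J. Statist. Phys. \textbf{49} (1987), 1181--1190.

\bibitem[Sim82]{Sim82}
B.~Simon,
\emph{Schr\"odinger semigroups},
Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 447--526.

\bibitem[Sto99]{Sto99}
P.~Stollmann,
\emph{Lifshitz asymptotics via linear coupling of disorder},
Math. Phys. Anal. Geom. \textbf{2} (1999), 279--289.

\bibitem[SV17]{SV17}
C.~Schumacher and I.~Veseli\'c,
\emph{Lifshitz tails for Schr\"odinger operators with random breather potential},
C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 1307--1310; arXiv:1711.07318.

\bibitem[SV21]{SV21}
C.~Schumacher and I.~Veseli\'c,
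\emph{Lifshitz asymptotics and localization for random breather models},
arXiv:2103.09010 (2021).

\bibitem[Ves07]{Ves07}
I.~Veseli\'c,
\emph{Lifshitz asymptotics for Hamiltonians monotone in the randomness},
arXiv:0708.0487 (2007).

\end{thebibliography}

\end{document}
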